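\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Isospinning solitons in the Faddeev and Skyrme models]
{Isospinning solitons in the Faddeev and Skyrme models beyond the coercivity threshold and at the meson mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct internally rotating solitons of every nonzero topological charge in the Faddeev and Skyrme models on $\R^3$ with meson mass $m>0$. Their profiles are critical points of a pseudo-energy which is unbounded from below once the frequency $\omega$ exceeds $1$. We obtain axially symmetric weak solutions for all $0<\omega\le m$ with $\omega\le\max\{\omega_*,c_*m^{1/8}\}$, where $\omega_*>1$ and $c_*>0$ depend only on the topological type. In particular, isospinning hopfions with $\omega>1$ exist, a possibility left open by Harland, J\"aykk\"a, Shnir and Speight, and every frequency occurs when $m$ is large. We also prove that these solitons have finite energy and finite isospin at the radiation threshold $\omega=m$.
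\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper deals with time-periodic solitons $U:\R\times\R^3\to S^d\subset\R^{d+1}$ of the field theory with Lagrangian density
\begin{equation}\label{1.1}
|\partial_tU|^2+\sum_{i}|\partial_tU\wedge\partial_iU|^2-|\nabla U|^2-\sum_{i<j}|\partial_iU\wedge\partial_jU|^2-V(U),
\end{equation}
where $d=2$ or $3$. The vacuum is $e=(0,\dots,0,1)$, the meson mass is $m>0$, and $V$ is either of the two usual potentials
\[
V_1(U)=2m^2(1-U\cdot e),\qquad V_2(U)=m^2\big(1-(U\cdot e)^2\big).
\]
For $d=3$ this is the Skyrme model \cite{Sk}, in which the degree of the field is the baryon number and the nucleon is a spinning soliton of degree one. For $d=2$ it is the Faddeev model \cite{FN}, whose solitons, called hopfions, are classified by the Hopf invariant.

We write $\cR_\beta$ for the rotation of the first two coordinates by the angle $\beta$, and $A$ for its generator. The letter $C$ stands for positive constants which may change from line to line. We work in the space
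\begin{gather*}
X:=\big\{u\in H^1_{\rm loc}(\R^3,S^d):\ u-e\in L^6,\ E_0(u)<\infty\big\},\\
E_0(u):=\int_{\R^3}\Big(|\nabla u|^2+\sum_{i<j}|\partial_iu\wedge\partial_ju|^2\Big)dx.
\end{gather*}
For $d=3$, the degree of $u\in X$ is the integral of the pull-back of the normalized volume form of $S^3$.

An \emph{isospinning} field has the form $U(t,x)=\cR_{\omega t}u(x)$. Its energy is $E(u)+\omega^2\Lambda(u)$ and its isospin is $2\omega\Lambda(u)$, where
\[
E(u):=E_0(u)+\int_{\R^3}V(u)\,dx,\qquad
\Lambda(u):=\int_{\R^3}\Big(|Au|^2+\sum_i|Au\wedge\partial_iu|^2\Big)dx .
\]
We always assume $0<\omega\le m$. Then $W(u):=V(u)-\omega^2|Au|^2$ is nonnegative, and the \emph{pseudo-energy}
\begin{equation}\label{1.2}
I(u):=E_0(u)-\omega^2\int_{\R^3}\sum_i|Au\wedge\partial_iu|^2dx+\int_{\R^3}W(u)\,dx
\end{equation}
is defined on $X$ with values in $(-\infty,+\infty]$. We call $u\in X$ a \emph{critical point} of $I$ if $I(u)<\infty$ and
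\begin{equation}\label{1.3}
I'(u)[\varphi]:=\frac{d}{ds}\Big|_{s=0}I\Big(\frac{u+s\varphi}{|u+s\varphi|}\Big)=0,\qquad\forall\varphi\in C_c^\infty(\R^3,\R^{d+1}).
\end{equation}
In this case $U$ is a weak solution of the Euler--Lagrange equation of \eqref{1.1}. Indeed, the Lagrangian is autonomous in the rotating frame, so the first variation of the action in a compactly supported direction $\cR_{\omega t}\varphi(t,x)$ equals $-I'(u)[\int\varphi\,dt]$.

The existence theory available for \eqref{1.1} concerns static fields. Esteban \cite{Es} introduced the direct variational approach to the Skyrme model. Lin and Yang \cite{LY1,LY2} obtained minimizers of the Faddeev energy for Hopf invariant $\pm1$ and for an infinite, unspecified set of Hopf invariants. Static axially symmetric configurations of both models were studied by Rybakov \cite{Ry}.

Isospinning solitons have been investigated numerically. Battye, Krusch and Sutcliffe \cite{BKS} computed axially symmetric spinning Skyrmions and found that they terminate at $\omega=m$ with a finite spin. This led them to conclude that the standard calibration of the model is an artifact of the rigid body approximation. Isospinning hopfions were computed by Battye and Haberichter \cite{BH} and by Harland, J\"aykk\"a, Shnir and Speight \cite{HJSS}. The latter authors introduced \eqref{1.2}, and remarked that for $\omega<\min\{1,m\}$ the method of \cite{LY1} would give minimizers for an unknown infinite set of charges. They also identified a second threshold: for $\omega>1$ the part of $I$ which is quadratic in $\nabla u$ is indefinite, and $I$ is unbounded from below. They saw numerical evidence of collapse before $\omega$ reaches $m$ when $m>1$, and left open whether $I$ has critical points on $\R^3$ for $\omega>1$. For Skyrmions, the computations in \cite{BHK} show no critical behavior at the corresponding threshold.

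We are not aware of an existence proof for isospinning solitons of arbitrary prescribed charge in either model, nor of any existence result for $\omega>1$ or for $\omega=m$. To state our results, let $(r,\vartheta,z)$ be cylindrical coordinates and $P:=\{(r,z):r>0\}$. For an integer $n\ge1$, let $X_n$ be the set of $u\in X$ of the form
\begin{equation}\label{1.4}
u=\cR_{n\vartheta}(\psi_1,\psi_2,\psi_3)\quad(d=2),\qquad
u=\cR_{n\vartheta}(\psi_1,0,\psi_2,\psi_3)\quad(d=3),
\end{equation}
where $\psi:P\to S^2$, the components $\psi_1,\psi_3$ are even in $z$, and $\psi_2$ is odd in $z$. Axial ans\"atze of this kind are used in \cite{GH,BKS}. For such fields an internal rotation is also a rotation in space.

\begin{theorem}\label{th1}
Let $d=2$, $n\ge1$ and $k\in\Z\setminus\{0\}$. There are constants $\omega_*>1$ and $c_*>0$, depending only on $n$ and $k$, such that whenever
\begin{equation}\label{1.5}
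0<\omega\le m\qquad\text{and}\qquad\omega\le\max\{\omega_*,\,c_*m^{1/8}\},
\end{equation}
the functional $I$ has a critical point $u\in X_n$. This map is continuous on $\R^3$, tends to $e$ at infinity, and has Hopf invariant $nk$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d=3$ and $n\ge1$. There are constants $\omega_*>1$ and $c_*>0$, depending only on $n$, such that under \eqref{1.5} the functional $I$ has critical points in $X_n$ of degrees $n$ and $-n$. They are continuous away from the axis $r=0$.
\end{theorem}

At $\omega=m$ the rotating components of the field have no effective mass, and a bound on $I$ does not control $\Lambda$. The next result covers this case as well.

\begin{theorem}\label{th3}
The critical points constructed in Theorems \ref{th1} and \ref{th2} satisfy $E(u)<\infty$ and $0<\Lambda(u)<\infty$ in the whole range \eqref{1.5}, including $\omega=m$.
\end{theorem}

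\noindent\textbf{Remark 1.1}
If $m\le\omega_*$, and in particular if $m\le1$, condition \eqref{1.5} is the full interval $0<\omega\le m$. This includes the standard value $m=0.526$ of the Skyrme model \cite{BKS}. If $m>1$, the range always contains frequencies larger than $1$, which answers the question left open in \cite{HJSS}. Any given frequency is admissible when $m$ is large enough.\\

\noindent\textbf{Remark 1.2}
Theorem \ref{th3} agrees with the finite terminal spin found in \cite{BKS}. In \cite{BH}, the computed energy and moment of inertia of hopfions were reported to diverge at $\omega=m=1$. Our theorems give a solution with finite energy and isospin at these parameters. We do not claim that it lies on the computed branch.\\

\noindent\textbf{Remark 1.3}
Our solutions are weak solutions in the sense of \eqref{1.3}; we do not prove that they are smooth. They are local minimizers, for the uniform norm, in a class of symmetric maps. We do not address minimality or stability without symmetry, and the exponent $1/8$ is not claimed to be optimal.\\

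Let us describe the proofs. We prescribe a topological quantity $\ell$ which is determined by the field on the plane $z=0$. It is weakly continuous, because a ring cannot escape along this plane or shrink to the origin with bounded energy. On the resulting class $\cS$ we have $\inf I=-\infty$ when $\omega>1$. We therefore minimize on $\cS\cap\cB$, where the maps in $\cB$ take values in a small cap about $e$ outside a cylinder, and we then show that this restriction is inactive. Restricted minimization of this kind is used for mass-supercritical Schr\"odinger equations in \cite{BJ,BBJV} and, with a rotation term, in \cite{LuY}. There the restriction is a bound on a Sobolev norm. Here it is pointwise, since the indefinite terms contain the gradient.

The main step is a maximum principle for restricted minimizers (Lemma \ref{cap}). It needs uniform ellipticity only in the cap, so the bounds it gives do not deteriorate as $\omega$ passes through $1$. Continuity follows from a truncation argument, as for the planar polyconvex problem in \cite{FH}, and \eqref{1.3} follows from symmetric criticality \cite{Pa}. Theorem \ref{th3} comes from a weighted estimate of Agmon type, in which the centrifugal term and Hardy's inequality replace the missing mass.

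Section 2 collects the properties of the reduced functional and of $\ell$. Theorems \ref{th1} and \ref{th2} are proved together in Section 3, and Section 4 contains the proof of Theorem \ref{th3}.

\section{Preliminary Results}

We identify $u\in X_n$ with its profile $\psi$, and also write $e=(0,0,1)\in S^2$. Integrals with respect to $dx=2\pi r\,dr\,dz$ are taken over $\R^3$. Gradients of functions of $(r,z)$ are planar gradients, $B_s(x)$ is a disc in the $(r,z)$-plane, and $\Sigma:=\{r>0,\ z>0\}$. We use polar coordinates
\[
\psi=(\sin\theta\cos\gamma,\ \sin\theta\sin\gamma,\ \cos\theta),\qquad0\le\theta\le\pi,
\]
and set $J:=\psi\cdot(\partial_r\psi\times\partial_z\psi)$, $\lambda(r):=n^2/r^2-\omega^2$ and
\[
\sigma:=1-\psi_3^2,\quad q:=|\nabla\psi_3|^2\quad(d=2),\qquad
\sigma:=\psi_1^2,\quad q:=\psi_1^2|\nabla\psi|^2\quad(d=3).
\]
In both cases $\sigma\le\sin^2\theta$ and $q\le\sigma|\nabla\psi|^2$. Since $\partial_\vartheta u=nAu$, we have $W=V-\omega^2\sigma$, $\Lambda=\int(\sigma+q)\,dx$ and
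\begin{align}
E_0(\psi)&=\int\Big(|\nabla\psi|^2+J^2+\frac{n^2}{r^2}(\sigma+q)\Big)dx,\label{2.1}\\
I(\psi)&=\int\Big(|\nabla\psi|^2+\lambda q+J^2+\frac{n^2}{r^2}\sigma+W\Big)dx.\label{2.2}
\end{align}

Let $R>0$ and $0<\theta_0\le\pi/6$ satisfy
\begin{equation}\label{2.3}
\omega^2\le1+\frac{n^2}{2R^2},\qquad\omega^2\sin^2\theta_0\le\frac38,
\end{equation}
and define
\[
\cB:=\{\psi\in X_n:\ \theta\le\theta_0\ \text{ a.e. in }\{r\ge R\}\}.
\]

\begin{lemma}\label{coer}
Assume \eqref{2.3}. Then
\begin{align}
|\nabla\psi|^2+\lambda q&\ge\frac12|\nabla\psi|^2+\frac{n^2}{r^2}q&&\text{where }\theta\le\theta_0,\label{2.4}\\
|\nabla\psi|^2+\lambda q&\ge\min\Big\{1,\frac{n^2}{4R^2}\Big\}|\nabla\psi|^2+\frac{n^2}{4r^2}q&&\text{where }r\le R.\label{2.5}
\end{align}
In particular, $E_0\le C(n,R)\,I$ on $\cB$.
\end{lemma}

\begin{proof}
Where $\theta\le\theta_0$ we have $\omega^2q\le\frac38|\nabla\psi|^2$, which gives \eqref{2.4}. For \eqref{2.5}, write the left-hand side as $(|\nabla\psi|^2-q)+(1+\lambda)q$, and note that $1+\lambda\ge\frac{n^2}{2r^2}\ge\frac{n^2}{4R^2}+\frac{n^2}{4r^2}$ for $r\le R$.
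\end{proof}

We now introduce the topological constraint. Define a Lipschitz function on $S^2$ by
\[
f(y):=y_1\quad(d=2),\qquad f(y):=\sqrt{y_1^2+y_2^2}-|y_2|\quad(d=3),
\]
and let $\alpha:=-f(\psi)\,d\psi_3$. Then $d\alpha=d\psi_3\wedge df(\psi)=j\,dr\wedge dz$ in the sense of distributions, where
\begin{equation}\label{2.6}
j=\psi_2J\quad(d=2),\qquad j=\sgn(\psi_2)\,\psi_1J\quad(d=3).
\end{equation}
For $d=3$ this follows from $\alpha=\sin^2\theta\,(1-|\sin\gamma|)\,d\theta$ on $\{\psi_2\ne0\}$, while both sides vanish a.e. on $\{\psi_2=0\}$. In both cases
\begin{equation}\label{2.7}
|\alpha|\le\sqrt{\sigma q},\qquad|j|\le\sqrt q\,|\nabla\psi|,\qquad|j|\le|J|\sin\theta .
\end{equation}
By \eqref{2.1}, $j$ and $|\alpha|/r$ are integrable with respect to $dr\,dz$. We set
\[
\ell(\psi):=\int_\Sigma j\,dr\,dz .
\]
Along a curve $(\sin\tau,0,\cos\tau)$ we have $\alpha=dH(\tau)$, where
\[
H(\tau):=\int_0^\tau\sin^2s\,ds\quad(d=2),\qquad H(\tau):=\int_0^\tau|\sin s|\sin s\,ds\quad(d=3).
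\]
Thus $H(2\pi)=\pi$ if $d=2$. If $d=3$, then $H$ is even and $2\pi$-periodic, and increases from $0$ to $\pi/2$ on $[0,\pi]$.

\begin{lemma}\label{ell}
Let $\psi,\tilde\psi,\psi^i\in X_n$.

$(i)$ If $E_0(\psi^i)$ is bounded and $\psi^i\rightharpoonup\psi$ in $H^1_{\rm loc}(P)$, then $\ell(\psi^i)\to\ell(\psi)$.

$(ii)$ If $\psi=\tilde\psi$ outside a compact subset of $P$, then $\ell(\psi)-\ell(\tilde\psi)$ belongs to $\pi\Z$ when $d=2$ and vanishes when $d=3$.

$(iii)$ If $\psi$ is continuous on $P$ and $\psi(r,0)=(\sin\tau(r),0,\cos\tau(r))$ with $\tau$ continuous, then
\begin{equation}\label{2.8}
\ell(\psi)=\lim_{a\to0,\ b\to\infty}\Big(\frac1b\int_b^{2b}H(\tau)\,dr-\frac1a\int_a^{2a}H(\tau)\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a Lipschitz function $\xi$ with compact support in $P$, put
\[
\ell_\xi(\psi):=\int_\Sigma(\xi\,d\alpha+d\xi\wedge\alpha).
\]
This is zero if $\xi$ vanishes near $z=0$. Let $\chi:=\min\{1,(2-2|z|/r)_+\}$. Take $\xi=(1-\chi)\xi_i$, where the cut-off functions $\xi_i$ equal $1$ on sets exhausting $P$ and satisfy $|\nabla\xi_i|\le C/r$. Dominated convergence gives $\ell(\psi)=\int_\Sigma(\chi\,d\alpha+d\chi\wedge\alpha)$.

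Let $\zeta_{a,b}(r)$ be the continuous function which is $1$ on $[2a,b]$, zero outside $[a,2b]$, and affine on the two remaining intervals. For $\xi=\chi\zeta_{a,b}$, the error $|\ell-\ell_\xi|$ is at most the integral of $C(|J|+|\alpha|/r)$ over the parts of the sector $\{0<z<r\}$ where $r<2a$ or $r>b$. On the first part we use $|\alpha|\le\sqrt q$, the Cauchy--Schwarz inequality and $\iint r^{-1}dr\,dz=2a$. On the second part we use $|J|+|\alpha|/r\le|\nabla\psi|^2+\sigma/r^2$. We obtain
\begin{equation}\label{2.9}
|\ell(\psi)-\ell_{\chi\zeta_{a,b}}(\psi)|\le C\Big(\sqrt{aE_0(\psi)}+\frac{E_0(\psi)}b\Big).
\end{equation}
In the situation of $(i)$, the forms $\alpha^i$ converge weakly to $\alpha$ in $L^2_{\rm loc}(P)$. Hence $j^i\to j$ in distributions, and weakly in $L^2_{\rm loc}(P)$ because $|j^i|\le|J^i|$. So $\ell_\xi(\psi^i)\to\ell_\xi(\psi)$, and $(i)$ follows from \eqref{2.9}.

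Next, mollify $\psi$ with a radial kernel. By the Poincar\'e inequality in dimension two, the modulus of the mollified map tends to $1$ locally uniformly. After normalization we get smooth $S^2$-valued maps $\psi^\varepsilon$ with the same parities, which converge to $\psi$ in $H^1_{\rm loc}(P)$; this is the approximation of \cite{SU}. Since $f(\psi^\varepsilon)\rightharpoonup f(\psi)$ in $H^1_{\rm loc}(P)$, we have $\ell_\xi(\psi^\varepsilon)\to\ell_\xi(\psi)$. By Stokes' theorem,
\[
\ell_\xi(\psi^\varepsilon)=\int_0^\infty\xi(r,0)\,dH(\tau^\varepsilon(r)),
\]
where $\tau^\varepsilon$ is a lift of $\psi^\varepsilon(\cdot,0)$.

For $(ii)$, choose $\xi=1$ on a rectangle which contains the given compact set in its interior. The curves $\psi^\varepsilon(\cdot,0)$ and $\tilde\psi^\varepsilon(\cdot,0)$ differ only inside this rectangle, so $\ell_\xi(\psi^\varepsilon)-\ell_\xi(\tilde\psi^\varepsilon)\in H(2\pi)\Z$. This difference tends to $\ell(\psi)-\ell(\tilde\psi)$. In case $(iii)$ the approximation is locally uniform. An integration by parts shows that $\ell_{\chi\zeta_{a,b}}(\psi)$ is the bracket in \eqref{2.8}, and we conclude by \eqref{2.9}.
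\end{proof}

Our constraint is
\[
\cS:=\{\psi\in X_n:\ \ell(\psi)=\pi k\}\quad(d=2),\qquad
\cS:=\{\psi\in X_n:\ \ell(\psi)=-\pi/2\}\quad(d=3).
\]
It is invariant under dilations of $\R^3$.

\begin{lemma}\label{test}
There is $\psi^0\in\cS$, independent of $m$ and $\omega$, with $\psi^0=e$ for $|x|\ge3$. If $\omega>1$, then $\inf_{\cS}I=-\infty$.
\end{lemma}

\begin{proof}
For $d=2$, let $\tau(r)$ go linearly from $0$ to $2\pi k$ on $[1,2]$. The hemisphere $\{y_2\ge0\}$ is bi-Lipschitz to a disc. Hence $(\sin\tau,0,\cos\tau)$ extends to a Lipschitz map on $\Sigma$ which equals $e$ outside $[1,2]\times[0,1]$, and we extend it to $P$ by parity. For $d=3$, take
\[
\psi^0=\Big(\frac r{|x|}\sin g,\ \frac z{|x|}\sin g,\ \cos g\Big),\qquad g=\pi(1-|x|)_+ .
\]
In both cases $E_0(\psi^0)<\infty$, and $\psi^0\in\cS$ by \eqref{2.8}.

If $\omega>1$, choose a closed disc in $\Sigma\cap\{r>3\}$ on which $\lambda<-1$. In this disc, and symmetrically in its mirror image, replace $\psi^0$ by $(\sin\tau,0,\cos\tau)$ with $\tau$ smooth and compactly supported. There $J=j=0$ and $|\nabla\psi|^2+\lambda q=(1+\lambda\sin^2\tau)|\nabla\tau|^2$. Fix $\tau=\pi/2$ on a smaller disc and add there oscillations of small fixed amplitude and increasing frequency. Then $I\to-\infty$.
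\end{proof}

We call a disc $D\Subset P$ \emph{admissible} if it is centered on the line $z=0$ or its closure does not meet this line. A modification of $\psi$ in a disc of the second kind is always repeated in the mirror image, so that the parities are kept.

\begin{lemma}\label{circle}
Let $x=(r,z)\in P$, $0<s\le r/12$ and $0\le w\in W^{1,1}(B_{6s}(x))$. There is an admissible disc $D$ with $B_s(x)\subset D\subset B_{6s}(x)$ such that
\[
\sup_{\partial D}w\le C\int_{B_{6s}(x)}\Big(\frac{|\nabla w|}s+\frac w{s^2}\Big)dr\,dz,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
If $|z|\ge2s$, consider the circles with center $x$ and radius in $(s,2s)$. Otherwise, consider those with center $(r,0)$ and radius in $(3s,4s)$. On almost every such circle, $\sup w$ is at most the mean of $w$ plus the integral of $|\nabla w|$. It remains to average over the radius.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

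We first solve the restricted problem.

\begin{proposition}\label{min}
Assume \eqref{2.3}, and that $I$ is finite at some point of $\cS\cap\cB$. Then $I$ has a minimizer $\psi$ on $\cS\cap\cB$ with $\psi_2\ge0$ in $\Sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{coer}, $E_0$ is bounded along a minimizing sequence $u^i$, and $u^i-e$ is bounded in $L^6$ by the Sobolev inequality. A subsequence converges weakly in $H^1_{\rm loc}(\R^3)$ and a.e. The limit has the form \eqref{1.4} and satisfies the pointwise condition defining $\cB$. The minors $\partial_r\psi^i\times\partial_z\psi^i=J^i\psi^i$ converge in distributions, hence weakly in $L^2_{\rm loc}(P)$, to $J\psi$.

We can write $|\nabla\psi|^2+\lambda q=|M(r,\psi)^{1/2}\nabla\psi|^2$, where
\[
M(r,y)=\mathrm{Id}+\lambda\,(e-y_3y)\otimes(e-y_3y)\quad(d=2),\qquad M(r,y)=(1+\lambda y_1^2)\,\mathrm{Id}\quad(d=3).
\]
This matrix is continuous and nonnegative on the set of pairs $(r,y)$ allowed in $\cB$. Hence $M(r,\psi^i)^{1/2}\nabla\psi^i\rightharpoonup M(r,\psi)^{1/2}\nabla\psi$ in $L^2_{\rm loc}(P)$. Together with Fatou's lemma, this shows that the integral \eqref{2.2} is lower semicontinuous along the sequence. By Lemmas \ref{coer} and \ref{ell}$(i)$, the limit lies in $\cS\cap\cB$, so it is a minimizer.

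Finally, replace $\psi_2$ by $\sgn(z)|\psi_2|$. The new profile is in $H^1_{\rm loc}(P)$, because $\psi_2$ has zero trace on $z=0$. The integrands in \eqref{2.1} and \eqref{2.2}, the angle $\theta$ and the form $\alpha$ are unchanged. The corresponding map belongs to $H^1_{\rm loc}(\R^3)$, since a line is removable for this space.
\end{proof}

From now on $\psi$ denotes such a minimizer. It obeys the following maximum principle.

\begin{lemma}\label{cap}
Let $0<\varepsilon\le\theta_0/3$, and let $D$ be an admissible disc such that
\[
\theta\le\varepsilon\ \text{ on }\partial D,\qquad\int_D|J|\sin\theta\,dr\,dz\le1 .
\]
Then $\theta\le\varepsilon$ a.e. in $D$.
\end{lemma}

\begin{proof}
Define $\tilde\psi$ in $D$ by keeping $\gamma$ and replacing $\theta$ with
\[
\tilde\theta:=\min\Big\{\theta,\ \frac12(3\varepsilon-\theta)_+\Big\}.
\]
This amounts to composing $\psi$ with a Lipschitz map of $S^2$ which fixes the cap $\{\theta\le\varepsilon\}$ and commutes with $y_2\mapsto-y_2$. We have $\tilde\theta\le\theta$, $\sin\tilde\theta\le\sin\theta$ and $|\tilde J|\le|J|$. Thus $\tilde\psi\in\cB$, and \eqref{2.7} gives $|\ell(\tilde\psi)-\ell(\psi)|\le2<\pi$. By Lemma \ref{ell}$(ii)$, $\tilde\psi\in\cS$.

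We compare the integrands in \eqref{2.2}. They agree a.e. where $\theta\le\varepsilon$. Where $\theta\ge3\varepsilon$, the new one vanishes and the old one is nonnegative by Lemma \ref{coer}. On $\{\varepsilon<\theta<3\varepsilon\}$ write $\sigma=\nu\sin^2\theta$, with $\nu=1$ if $d=2$ and $\nu=\cos^2\gamma$ if $d=3$. Then
\[
|\nabla\psi|^2+\lambda q=(1+\lambda\nu\sin^2\theta)|\nabla\theta|^2+h\,|\nabla\gamma|^2,
\]
where $h=\sin^2\theta$ if $d=2$, and $h=\sin^2\theta\,(1+\lambda\nu\sin^2\theta)$ if $d=3$. By \eqref{2.3}, $\lambda\nu\sin^2\theta\ge-\frac38$ for $\theta\le\theta_0$. Hence $h$ is nondecreasing in $\theta\in[0,\theta_0]$ for fixed $r$ and $\gamma$. So are $\sigma$ and $W$, the latter because $\omega\le m$. Moreover,
\[
(1+\lambda\nu\sin^2\theta)-\frac14(1+\lambda\nu\sin^2\tilde\theta)\ge\frac38
\]
for either sign of $\lambda$. Therefore the integrand decreases by at least $\frac38|\nabla\theta|^2$ on this set. By minimality, the function $(\min\{\theta,3\varepsilon\}-\varepsilon)_+\in H^1_0(D)$ has zero gradient, so it vanishes.
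\end{proof}

We can now choose $R$ and $\theta_0$ so that the restriction to $\cB$ is inactive.

\begin{proposition}\label{barrier}
There are $\omega_*>1$ and $c_*>0$, depending only on $n$ and, if $d=2$, on $k$, with the following property. Under \eqref{1.5}, one can choose $R$ and $\theta_0$ such that Proposition \ref{min} applies and
\begin{equation}\label{3.1}
\theta\le\theta_0/3\quad\text{a.e. in }\{r\ge R/2\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta:=\min\{\theta,\theta_0\}$. Then $\eta\le C|u-e|$, so $\eta\in L^6(\R^3)$. By Lemma \ref{coer},
\begin{equation}\label{3.2}
\int\Big(\frac12|\nabla\eta|^2+J^2+W\Big)dx\le I(\psi).
\end{equation}
Note that this estimate does not involve $R$.

\emph{Case 1: $m\le m_0$ and $\omega^2\le1+n^2/(2R^2)$, where $R=R(m_0)$ is large.}
Take $\theta_0=\pi/6$ and $R\ge\max\{n,24\}$. Then $\omega^2\le\frac32$, so \eqref{2.3} holds, and $\psi^0\in\cS\cap\cB$. Hence $I(\psi)\le E(\psi^0)\le K$, where $K$ depends on $m_0$ but not on $R$ or $\omega$. By \eqref{3.2} and the Sobolev inequality, $\|\eta\|_{L^6}^2\le CK$. If $x=(r,z)$ and $r\ge R/2$, the disc $B_6(x)$ lies in $\{r\ge R/4\}$. H\"older's inequality then gives
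\[
\int_{B_6(x)}\big(|\nabla\eta|+\eta+|J|\big)\,dr\,dz\le C(K)R^{-1/6}.
\]
If $R=R(m_0)$ is large enough, Lemma \ref{circle} with $w=\eta$ and $s=1$ provides a disc to which Lemma \ref{cap} applies with $\varepsilon=\theta_0/3$. This proves \eqref{3.1}.

\emph{Case 2: $1\le\omega\le c_*m^{1/8}$, where $c_*$ is small.}
Take $R=n/(2\omega)$ and $\theta_0=1/(2\omega)$, which satisfy \eqref{2.3}. In this case the constants $C$ do not depend on $m$ or $\omega$. For small $c_*$ we have $m\ge1$, $\omega\le m/2$ and $3/\sqrt m\le R$. Thus $\psi^0(\sqrt m\,\cdot)\in\cS\cap\cB$, and scaling gives $I(\psi)\le C\sqrt m$. Since $W\ge\frac34m^2\sin^2\theta$, estimate \eqref{3.2} yields
\[
\int\big(|\nabla(\eta^2)|+|J|\sin\theta\big)dx\le\frac CmI(\psi)\le Cm^{-1/2}.
\]
By the Sobolev inequality, $\|\eta^2\|_{L^{3/2}(\R^3)}\le Cm^{-1/2}$ as well. Let $s=R/24$ and $x=(r,z)$ with $r\ge R/2$. The disc $B_{6s}(x)$ lies in $\{r\ge6s\}$, so
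\begin{gather*}
\int_{B_{6s}(x)}\Big(\frac{|\nabla(\eta^2)|}s+\frac{\eta^2}{s^2}\Big)dr\,dz\le\frac{C}{s^2\sqrt m}\le\frac{C\omega^2}{\sqrt m}\le\frac{Cc_*^4}{\omega^2},\\
\int_{B_{6s}(x)}|J|\sin\theta\,dr\,dz\le\frac{C\omega}{\sqrt m}\le Cc_*^4 .
\end{gather*}
For small $c_*$, Lemma \ref{circle} with $w=\eta^2$ and Lemma \ref{cap} with $\varepsilon=1/(6\omega)$ give \eqref{3.1}.

Fix such a $c_*$, and set $m_*:=(2/c_*)^8$ and $\omega_*^2:=1+n^2/(2R(m_*)^2)$. Assume \eqref{1.5}. If $\omega\le1$, use Case 1 with $m_0=m$. If $1<\omega\le c_*m^{1/8}$, use Case 2. Otherwise $c_*m^{1/8}<\omega\le\omega_*<2$, so $m<m_*$ and Case 1 applies with $m_0=m_*$.
\end{proof}

In the rest of the paper we assume \eqref{1.5} and fix $R,\theta_0$ as in Proposition \ref{barrier}. Constants may now depend on all the parameters and on $\psi$.

\begin{proposition}\label{cont}
The minimizer $\psi$ is continuous on $P$.
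\end{proposition}

\begin{proof}
We work in a small neighborhood whose closure lies in $\{0<r<R\}$ or in $\{r>R/2\}$. We have $|\nabla\psi|^2+\lambda q=|\nabla\psi|_{g_r}^2$ for a smooth family $g_r$ of quadratic forms on $TS^2$, invariant under $y_2\mapsto-y_2$. In the first case $g_r$ is a Riemannian metric on $S^2$. In the second case it is a Riemannian metric on the cap $\{\theta\le\theta_0\}$, and $\psi$ takes values in $\{\theta\le\theta_0/3\}$. All the estimates below are locally uniform in $x=(r,z)$.

Let $\rho>0$ be small. If $|z|\ge\rho^{1/2}$, consider the circles with center $x$ and radius in $(\rho,\rho^{1/2})$. Otherwise, consider those with center $(r,0)$ and radius in $(\rho^{1/3},\rho^{1/4})$. By the Courant--Lebesgue lemma, one of them bounds an admissible disc $D\supset B_\rho(x)$ such that the curve $\psi(\partial D)$ has length at most $C|\log\rho|^{-1/2}$. Choose a point $p$ on this curve, with $p_2=0$ if $D$ is centered on $z=0$.

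Let $g$ be the metric frozen at the center of $D$. There is $\delta>0$, independent of $\rho$, such that geodesic polar coordinates $(t,\beta)$ about $p$ are defined for $t\le2\delta$, and $g=dt^2+\Gamma^2d\beta^2$ with $\Gamma$ increasing in $t$ and comparable to $t$. In the second case we also require this ball to lie in $\{\theta\le\theta_0\}$. Set $t:=2\delta$ outside the ball. On $\psi(\partial D)$ we have $t\le\varepsilon:=C|\log\rho|^{-1/2}$. Define $\tilde\psi$ in $D$ by keeping $\beta$ and replacing $t$ with
\[
\min\{t,\ \varepsilon,\ \varepsilon(2-t/\delta)\}.
\]
The corresponding map of the target has rank one for $\varepsilon<t<\delta$, and its differential has norm at most $C\varepsilon/\delta$ for $t>\delta$. Hence, for small $\rho$,
\[
|\tilde J|\le|J|,\qquad|\nabla\tilde\psi|_g^2\le|\nabla\psi|_g^2-|\nabla w|^2,\qquad w:=\big(\min\{t(\psi),\delta\}-\varepsilon\big)_+\in H_0^1(D).
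\]
The parities are preserved and $\tilde\psi\in\cB$. Since $\int_D|J|\,dr\,dz\le1$ for small $\rho$, we get $\tilde\psi\in\cS$ as in Lemma \ref{cap}. The radius of $D$ is at most $\rho^{1/4}$, so freezing the coefficients $rg_r$ and changing the terms without derivatives cost at most $C\rho^{1/4}$. By minimality,
\[
\int_D|\nabla w|^2dr\,dz\le C\rho^{1/4}.
\]

For $s\in[\rho^2,\rho]$, the mean of a function $w\in H_0^1(D)$ over $B_s(x)$ is at most $C|\log\rho|^{1/2}\|\nabla w\|_{L^2(D)}$. Let $\bar\psi_s(x)$ be the mean of $\psi$ over $B_s(x)$. Since $|\psi-p|\le C(\varepsilon+w)$, we obtain
\[
|\bar\psi_s(x)-\bar\psi_{s'}(x)|\le C|\log\rho|^{-1/2},\qquad\forall s,s'\in[\rho^2,\rho].
\]
These bounds are summable along $\rho,\rho^2,\rho^4,\dots$. Therefore the continuous functions $\bar\psi_s$ converge locally uniformly as $s\to0$, and their limit equals $\psi$ a.e.
\end{proof}

Next we describe $\psi$ at infinity and near the axis.

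\begin{proposition}\label{axis}
$(i)$ For each $\delta>0$, $\psi(x)\to e$ as $|x|\to\infty$, uniformly in $\{r\ge\delta\}$.

$(ii)$ If $d=2$, then $1-\psi_3\le C\sqrt r$ for all small $r$ and all $z$.

$(iii)$ If $d=3$, then $\psi_1^2\le C\sqrt r$ for all small $r$ and $|z|\ge1$.
\end{proposition}

\begin{proof}
We have $\theta\in L^6(\R^3)$ and $\nabla\theta,J\in L^2(\R^3)$. Hence the planar integral of $\theta+|\nabla\theta|+|J|$ over $B_{\delta/2}(x)$ tends to zero as $|x|\to\infty$ with $r\ge\delta$. So $(i)$ follows from Lemmas \ref{circle} and \ref{cap}.

Let $w=1-\psi_3$ if $d=2$, and $w=\psi_1^2$ if $d=3$. Since $|\nabla w|^2\le4q$, we have $\int_P|\nabla w|^2r^{-1}dr\,dz<\infty$. Thus for a.e. $z$ the limit $w_0(z)=w(0^+,z)$ exists, and
\[
|w(r,z)-w_0(z)|\le rN(z),\qquad N(z):=\Big(\int_0^\infty|\partial_rw|^2\frac{dr}r\Big)^{1/2}\in L^2(\R).
\]
Also $\int|\partial_zw(r_i,z)|^2dz\to0$ along some sequence $r_i\to0$, so $w_0$ is constant. This constant is zero because $w\in L^6(\R^3)$. For $s=r/12$, the Cauchy--Schwarz inequality now gives
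\[
\int_{B_{6s}(x)}\Big(\frac{|\nabla w|}s+\frac w{s^2}+|J|\Big)dr\,dz\le C\sqrt r .
\]
By Lemma \ref{circle}, $x$ lies in an admissible disc $D\subset B_{r/2}(x)$ with $w\le C\sqrt r$ on $\partial D$. If $d=2$, Lemma \ref{cap} proves $(ii)$.

Let $d=3$. By parity we may assume $z\ge1$. Then $D\subset\Sigma$ for small $r$, and $|\psi_1|\le\varepsilon:=Cr^{1/4}$ on $\partial D$. On $\{y_2\ge0,\ |y_1|\le\frac12\}$ write $(y_2,y_3)=\sqrt{1-y_1^2}\,(\sin\beta,\cos\beta)$ with $\beta\in[0,\pi]$, and extend $\beta$ to a Lipschitz function on the hemisphere $\{y_2\ge0\}$. On $D\cap\{|\psi_1|>\varepsilon\}$ replace $\psi$ by
\[
\tilde\psi:=\big(\varepsilon\sgn\psi_1,\ \sqrt{1-\varepsilon^2}\sin\beta(\psi),\ \sqrt{1-\varepsilon^2}\cos\beta(\psi)\big).
\]
This is a composition with a Lipschitz map, and $\tilde J=0$ on the modified set. By Lemma \ref{ell}$(ii)$, $\tilde\psi\in\cS\cap\cB$.

For small $r$, the number $\varepsilon$ is small and $\lambda$ is large on $D$. We claim that $(1+\lambda\psi_1^2)|\nabla\psi|^2$ does not increase. Where $|\psi_1|\le\frac12$, this holds because $(1+\lambda t)(1-t)$ is nondecreasing on $[0,\frac14]$ for $\lambda\ge2$. Where $|\psi_1|>\frac12$, it holds because $C(1+\lambda\varepsilon^2)\le1+\lambda/4$. The remaining terms of \eqref{2.2} add up to $\lambda\psi_1^2+V$. They decrease strictly on the modified set, since $|V(\psi)-V(\tilde\psi)|\le C(\psi_1^2-\varepsilon^2)$. By minimality this set is null, which proves $(iii)$.
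\end{proof}

The set $X_n$ is the fixed point set in $X$ of a compact group which preserves $I$. This group is generated by the maps $u\mapsto\cR_{-n\beta}u(\cR_\beta\,\cdot)$ together with
\begin{align*}
&u\mapsto\operatorname{diag}(1,-1,1)\,u(x_1,-x_2,-x_3)&&(d=2),\\
&u\mapsto\operatorname{diag}(1,-1,1,1)\,u(x_1,-x_2,x_3),\quad u\mapsto\operatorname{diag}(1,1,-1,1)\,u(x_1,x_2,-x_3)&&(d=3).
\end{align*}

\begin{proposition}\label{var}
Let $u$ be the map with profile $\psi$. Let $\Phi:\R^3\times S^d\to\R^{d+1}$ be smooth, compactly supported and equivariant under this group, and put
\[
u_s:=\frac{u+s\Phi(x,u)}{|u+s\Phi(x,u)|}.
\]
Then $\frac d{ds}I(u_s)\big|_{s=0}=0$.
\end{proposition}

\begin{proof}
By the chain rule, $\nabla u_s$ and its $s$-derivative are bounded by $C(1+|\nabla u|)$ for small $|s|$. Likewise, $\partial_iu_s\wedge\partial_ju_s$ and its $s$-derivative are bounded by $C(1+|\nabla u|+\sum_{a<b}|\partial_au\wedge\partial_bu|)$. Hence $u_s\in X$ and $I(u_s)$ is differentiable in $s$. This part of the argument does not use equivariance.

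By equivariance and \eqref{3.1}, $u_s\in\cB$ for small $|s|$. It remains to check that $u_s\in\cS$. Its profile $\psi_s$ is continuous on $P$ and equals $\psi$ for large $|x|$.

If $d=2$, then $\Phi(x,e)$ is parallel to $e$ for $x$ on the axis. By Proposition \ref{axis}, the curves $\psi_s(\cdot,0)$ form a continuous family of loops in the circle $\{y_2=0\}$, based at $e$. By \eqref{2.8}, $\ell(\psi_s)/\pi$ is their winding number, which is constant.

If $d=3$, then $0\le H\le\pi/2$. So \eqref{2.8} shows that $\ell=-\pi/2$ if and only if
\[
\frac1a\int_a^{2a}|\psi(r,0)+e|\,dr\to0\ \ (a\to0),\qquad\frac1b\int_b^{2b}|\psi(r,0)-e|\,dr\to0\ \ (b\to\infty).
\]
Both conditions pass to $\psi_s$, because $\Phi(0,-e)$ is parallel to $e$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{th1} and \ref{th2}]
Let $u$ be the map given by Propositions \ref{min} and \ref{barrier}. By the bounds in the preceding proof, $I'(u)[\varphi]$ exists for every $\varphi\in C_c^\infty(\R^3,\R^{d+1})$, and $I'(u)$ is a distribution of order at most one. It is invariant under the above group, because $I$ and $u$ are. Therefore $I'(u)[\varphi]=I'(u)[\bar\varphi]$, where $\bar\varphi$ is the average of $\varphi$ over the group. This vanishes by Proposition \ref{var}, so $u$ is a critical point.

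Let $d=2$. By Propositions \ref{cont} and \ref{axis}, $u$ is continuous on $\R^3\cup\{\infty\}$ and equals $e$ on the axis and at infinity. The profile sends the compactified quadrant $\overline\Sigma$ into the hemisphere $\{y_2\ge0\}$. It sends the boundary of the quadrant to the circle $\{y_2=0\}$ with winding number $\ell/\pi=k$. By parity, $\psi:(\overline P,\partial P)\to(S^2,e)$ has degree $k$, with the appropriate orientation. Profiles of the same degree are homotopic relative to $\partial P$, and such a homotopy induces one of the maps \eqref{1.4}. Hence $u$ is homotopic to the standard axial field with winding numbers $n$ and $k$, whose Hopf invariant is $nk$ (see \cite{GH} or \cite[Section III]{BH}). The opposite sign convention only replaces $k$ by $-k$.

Let $d=3$. Up to orientation, the Jacobian of $u$ is $n\psi_1J/r$, which is even in $z$. Since $\psi_2\ge0$ in $\Sigma$ and $J=0$ a.e. on $\{\psi_2=0\}$, formula \eqref{2.6} gives
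\[
|\deg u|=\frac{4\pi n}{2\pi^2}\Big|\int_\Sigma\psi_1J\,dr\,dz\Big|=\frac{2n}\pi|\ell(\psi)|=n .
\]
The map $u(x_1,x_2,-x_3)$ is a critical point in $X_n$ of the opposite degree.
\end{proof}

\section{Proof of Theorem \ref{th3}}

The main point of this section is the following estimate at the threshold.

\begin{proposition}\label{L2}
If $\omega=m$, then $\int\sigma\,dx<\infty$.
\end{proposition}

\begin{proof}
Let $v=(\psi_1,\psi_2,0)$ if $d=2$, and $v=(\psi_1,0,0)$ if $d=3$, so that $\sigma=|v|^2$. By \eqref{2.1}, the function
\[
G:=|\nabla v|^2+\frac\sigma{r^2}+J^2+\Big(1+\frac1{r^2}\Big)q
\]
is integrable on $\R^3$.

\emph{Step 1: the variation.}
Put $\kappa_0:=2+2m^2$, and fix $r_1>0$ so small that
\begin{equation}\label{4.1}
\frac1{8r_1^2}\ge\kappa_0,\qquad8m^2r_1^2\le\frac1{20}.
\end{equation}
Let $\kappa(r)\in[0,\kappa_0]$ be smooth, equal to $0$ for $r\le r_1$ and to $\kappa_0$ for $r\ge2r_1$. Let $\varepsilon>0$ be small. By Proposition \ref{axis} there is $\rho\ge1/\varepsilon$ such that, in the region $|x|\ge\rho$,
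\begin{equation}\label{4.2}
\sqrt\sigma\le\varepsilon,\qquad\text{and}\qquad\theta\le\varepsilon\ \text{ if $d=2$ or $r\ge r_1$}.
\end{equation}
For $M>N>2\rho$ define
\[
\zeta(x):=\chi(|x|)\,\frac{|x|}{1+|x|^2/N^2},
\]
where $\chi$ is a smooth cut-off function, equal to $1$ on $[2\rho,M]$ and supported in $[\rho,2M]$, with $|\chi'(t)|\le C/t$. We apply Proposition \ref{var} to
\[
\Phi(x,y)=\zeta^2\big(y'-\kappa|y'|^2e\big),\qquad y':=(y_1,y_2,0,\dots,0).
\]
The induced variation of the profile is $\dot\psi=\zeta^2Y$, where
\[
Y=v-\sigma\psi-\kappa\sigma(e-\psi_3\psi),\qquad|Y|\le C\sqrt\sigma .
\]
Let $T$ be one half of the variation of the integrand in \eqref{2.2}. Then $\int T\,dx=0$.

\emph{Step 2: a lower bound for $T$ in $\{2\rho\le|x|\le M\}$.}
In this region $|\nabla\zeta|\le\zeta/|x|$. We write $O(\cdot)$ for bounds whose constants do not depend on $\varepsilon,\rho,N,M$. We shall use \eqref{4.2}, the inequality $|\kappa'|+1/|x|\le C\min\{1,1/r\}$, and the fact that $|\nabla\psi_3|\le\varepsilon|\nabla\psi|$ on the support of $\kappa$. If $d=3$, then $\sigma|\nabla\psi|^2=q$. If $d=2$, then $q\le\sigma|\nabla\psi|^2\le2\varepsilon^2|\nabla v|^2$.

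For the Dirichlet term, we have $Y\cdot\nabla\psi=v\cdot\nabla v-\kappa\sigma\nabla\psi_3$ and
\[
\nabla\psi\cdot\nabla Y=|\nabla v|^2+(\kappa\psi_3-1)\sigma|\nabla\psi|^2-\nabla(\kappa\sigma)\cdot\nabla\psi_3 .
\]
Hence
\begin{equation}\label{4.3}
\nabla\psi\cdot\nabla\dot\psi=|\nabla(\zeta v)|^2-|\nabla\zeta|^2\sigma+\zeta^2\big[(\kappa-1)q+O(\varepsilon)G\big].
\end{equation}
Next, $\frac12\dot\sigma=\zeta^2\sigma(1-\sigma+\kappa\sigma\psi_3)$, so that
\begin{equation}\label{4.4}
\frac{n^2}{2r^2}\dot\sigma=\zeta^2\Big[\frac{n^2\sigma}{r^2}+O(\varepsilon)G\Big].
\end{equation}

If $d=2$, then $\frac12\dot q=\nabla\psi_3\cdot\nabla\dot\psi_3$ with $\dot\psi_3=-\zeta^2(\sigma\psi_3+\kappa\sigma^2)$. If $d=3$, then $\frac12\dot q=\frac12\dot\sigma|\nabla\psi|^2+\sigma\nabla\psi\cdot\nabla\dot\psi$. In both cases
\[
\frac12\dot q=\zeta^2\Big[\hat q+O(\varepsilon)\Big(q+\sqrt{\sigma q}\,\min\Big\{1,\frac1r\Big\}\Big)\Big],
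\]
where $\hat q=2q$ and $\hat q=q+\sigma|\nabla v|^2$, respectively. Since $q\le\hat q\le2q$,
\begin{equation}\label{4.5}
\frac\lambda2\dot q\ge\zeta^2\Big[\Big(\frac{n^2}{r^2}-2m^2\Big)q-C\varepsilon G\Big].
\end{equation}

As a vector field on $S^2$, $Y$ has divergence $2+O(\sigma)$ if $d=2$, and $1+O(\sigma)$ if $d=3$. The variation $\dot J$ is the sum of $\zeta^2J\operatorname{div}Y$ and a term which comes from the explicit dependence of $\zeta^2Y$ on $(r,z)$. The latter is bounded by
\[
C\zeta^2\Big(\frac{\sqrt\sigma}{|x|}+\sigma\Big)|\nabla\psi|\le C\varepsilon\zeta^2\sqrt G .
\]
Therefore
\begin{equation}\label{4.6}
J\dot J\ge\zeta^2\big[J^2-C\varepsilon G\big].
\end{equation}

Finally, since $\omega=m$, a direct computation gives
\[
\frac12\dot W=m^2\zeta^2\sigma\times
\begin{cases}
\psi_3-1+\sigma+\kappa(\sin^2\theta-\sigma\psi_3),&V=V_1,\\
(\kappa\psi_3-1)(\sin^2\theta-\sigma),&V=V_2.
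\end{cases}
\]
Both factors are at least $-2$. Both are nonnegative for $r\ge2r_1$, where $\kappa\ge2$ and $\psi_3\ge\frac12$; indeed, the first is then at least $\psi_3-\psi_3^2$. By \eqref{4.1},
\begin{equation}\label{4.7}
\frac12\dot W\ge-\frac{\zeta^2\sigma}{20r^2}.
\end{equation}

We add \eqref{4.3}--\eqref{4.7}. By \eqref{4.1}, the coefficient of $\zeta^2q$ satisfies
\[
\kappa-1-2m^2+\frac{n^2}{r^2}\ge1+\frac1{2r^2}.
\]
Moreover, $\zeta^2|\nabla v|^2\le2|\nabla(\zeta v)|^2+2\zeta^2\sigma/r^2$. So we can fix $\varepsilon$, and with it $\rho$, such that the errors $C\varepsilon\zeta^2G$ are absorbed. We obtain
\begin{equation}\label{4.8}
T\ge\frac9{10}\Big(|\nabla(\zeta v)|^2+\frac{\zeta^2\sigma}{r^2}\Big)-\frac{\zeta^2\sigma}{|x|^2}\qquad\text{for }2\rho\le|x|\le M.
\end{equation}

\emph{Step 3: conclusion.}
On the annuli $\rho\le|x|\le2\rho$ and $M\le|x|\le2M$, the same formulas give \eqref{4.8} up to an error $C(\zeta^2+|x|^2|\nabla\zeta|^2)G$. This error is at most $C\rho^2G$ on the first annulus and $CN^4M^{-2}G$ on the second. Hardy's inequality in $\R^3$, applied to $\zeta|v|$, gives
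\[
\int|\nabla(\zeta v)|^2dx\ge\frac14\int\frac{\zeta^2\sigma}{|x|^2}dx .
\]
We now use $\int T\,dx=0$, $r\le|x|$ and $\frac9{10}(\frac14+1)-1=\frac18$ to get
\[
\frac18\int\frac{\zeta^2\sigma}{|x|^2}dx\le C\Big(\rho^2+\frac{N^4}{M^2}\Big)\int G\,dx .
\]
Letting first $M\to\infty$ and then $N\to\infty$, we find $\int_{|x|\ge2\rho}\sigma\,dx<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
If $\omega<m$, then $(m^2-\omega^2)\sigma\le W$, so $\sigma$ is integrable. If $\omega=m$, this is Proposition \ref{L2}. Since $q\le|\nabla\psi|^2$ and $V=W+\omega^2\sigma$, both $\Lambda(u)$ and $E(u)$ are finite. If $\Lambda(u)$ were zero, then $q=0$ a.e., and \eqref{2.7} would give $\ell(\psi)=0$. This contradicts $\psi\in\cS$.
\end{proof}

\end{document}
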